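\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Sampling Rate of the Constrained Random Demodulator: Matching Upper and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the order of the sampling rate at which the Random Demodulator (RD) of Tropp et al.\ and the Constrained Random Demodulator (CRD) of Harms, Bajwa and Calderbank satisfy the restricted isometry property. For $S$ tones in a bandwidth $W$ and any fixed distortion, a rate of order $S(\log W+\log S\log\log W)$ is sufficient. The best earlier bounds were of order $S\log^2S\log^2W$ for the RD and $S\log^6W$ for the CRD. For the RD the new order is also necessary whenever the compression ratio is at least a fixed positive power of $\log W$, so a rate of order $S\log W$ does not suffice in general. At compression ratios of at least $\log W$, both bounds hold for run-length limited sequences generated by Markov chains, which had previously been treated only approximately.
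\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{nalog-to-digital} converters lose resolution as they run faster, which makes Nyquist sampling of very wide bands costly. A signal with only a few active tones has far fewer degrees of freedom than its bandwidth suggests, and sub-Nyquist architectures are designed to exploit this. The basic question about such an architecture is how slowly it may sample while still preserving the energy of every sparse input.

\subsection{Random Demodulation for Sub-Nyquist Sampling}
The Random Demodulator (RD) \cite{tropp} multiplies its input by a random $\pm1$ waveform that switches at the Nyquist rate $W$. It then integrates the product and samples it at a rate $R<W$. Tropp et al.\ proved that the resulting matrix has the Restricted Isometry Property (RIP) of order $S$ with constant $\delta$ when $R\ge C\delta^{-2}S\log^6W$. Zhang, Gan, Sun and Ling \cite{zhang} lowered this to $C\delta^{-2}S\log^2S\log^2W$ using the chaos inequality of Krahmer, Mendelson and Rauhut \cite{kmr}. To our knowledge this is the best previous bound.

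Since rapid switching is difficult in hardware, Harms, Bajwa and Calderbank \cite{harms} proposed the Constrained Random Demodulator (CRD), whose waveform comes from a Run-Length Limited (RLL) sequence. Their main theorem concerns sequences with dependence distance $\ell$. It states that the RIP constant exceeds a deterministic bias $|||\Delta|||$ by at most $\delta$ when
\begin{equation}\label{eq:old}
R\ge C\ell^3\delta^{-2}S\log^6W .
\end{equation}
RLL sequences generated by Markov chains have no finite dependence distance in this sense, and \cite{harms} applies the theorem to them only approximately.

\subsection{Our Contributions: The Order of the Sampling Rate}
We make three contributions, all expressed through
\begin{equation}\label{eq:Rstar}
R_\star=S\,(\log W+\log S\,\log\log W).
\end{equation}
First, we replace $S\log^6W$ in \eqref{eq:old} by $R_\star$, at the price of a factor $\log^2(e\ell/\delta)$ (Theorem~\ref{thm:upper} and Corollary~\ref{cor:dep}). For sequences with a bounded power spectrum we also replace $\ell^3$ by $\ell$. The result is new already for the RD. When $\log S\le\log W/\log\log W$, it gives the same order as a matrix with independent Gaussian entries.

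Second, we prove a converse (Theorem~\ref{thm:lower}). If $W/R\ge(\log W)^\gamma$ for a fixed $\gamma>0$, then the RD needs a rate of order $R_\star$. For $S=\lfloor\sqrt W\rfloor$, for example, the threshold has order $S\log W\log\log W$. One might expect the RD to match a Gaussian matrix for all $S$, but it does not.

Third, we treat Markov-generated RLL sequences without approximation (Theorem~\ref{thm:rll}). We obtain stable recovery for all nondegenerate run-length distributions of bounded support, with no requirement that $|||\Delta|||<1$.

\begin{remark}
The second term in \eqref{eq:Rstar} has a simple origin. Among $R$ integration windows, many have a low-frequency power gain of order $\log R$. By the pigeonhole principle, one can choose $S$ low tones that add coherently in about $\log(R/S)$ of these windows. The measured energy of this signal is at least of order $(S/R)\log R\log(R/S)$.
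\end{remark}

\subsection{Other Sub-Nyquist Sampling Schemes}
The most studied alternative keeps a random subset of the Nyquist samples. After work of Rudelson and Vershynin \cite{rv}, Bourgain \cite{bourgain}, and Haviv and Regev \cite{hr}, Burstein, Iosevich and Krause \cite{bik,bik2} recently showed that order $S\log(2S)\log(2eW/S)$ samples suffice at fixed distortion. For the Walsh transform this matches a lower bound of B{\l}asiok et al.\ \cite{blasiok}. These results do not cover the RD, and $R_\star$ is smaller than their bound by a factor of order $\log W/\log\log W$ when $S$ is a power of $W$. Closer in structure to the RD are random block diagonal matrices \cite{eftekhari} and signed sums of randomly chosen Fourier rows \cite{npw}.

Our Lemma~\ref{lem:envelope} is a vector-valued version of the descent argument of \cite{bik,bik2}. The idea of charging corrections at all amplitude levels to one convex potential is theirs. We run that argument only on the $R$ output times. The choice among the $W$ tones is handled separately, by a chain of entropy projections (Lemma~\ref{lem:multi}), and this separation makes the two costs in \eqref{eq:Rstar} add rather than multiply. Summing the increments of a convex functional across scales is also the theme of van Handel's interpolation method \cite{vh}.

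\subsection{Organization and Notation}
Section~\ref{sec:back} reviews the RD, and Section~\ref{sec:crd} states the main results. Sections~\ref{sec:dep} and~\ref{sec:rll} apply them to two classes of sequences. The two main theorems are proved in the appendices.

Throughout, $W\ge16$, $R$ divides $W$, and
\[
L=W/R,\qquad K=R/S .
\]
Logarithms are natural. The letters $C,c$ denote positive constants that may change from line to line and are absolute unless stated otherwise. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $|||\mathrm A|||$ for the largest spectral norm of a principal submatrix of $\mathrm A$ of order at most $S$. Relative entropy is denoted by $\KL$.

\section{Background: The Random Demodulator}\label{sec:back}
\subsection{Matrix Representation of the Random Demodulator}
Let $\varepsilon_0,\dots,\varepsilon_{W-1}\in\{\pm1\}$ be the modulating sequence, whose entries we call chips. Let $\mathrm F=W^{-1/2}[e^{-2\pi\imath j\omega/W}]$ be the unitary Fourier matrix, with tones indexed by $\omega=0,\dots,W-1$. The demodulator acts on the vector of tone amplitudes through the $R\times W$ matrix $\Phi=\mathrm{HDF}$, where $\mathrm D=\operatorname{diag}(\varepsilon)$ and $\mathrm H$ sums blocks of $L$ consecutive entries \cite{tropp}. Thus
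\begin{equation}\label{eq:entries}
\Phi_{r\omega}=\frac{e^{-2\pi\imath r\omega/R}}{\sqrt W}\sum_{j=0}^{L-1}\varepsilon_{rL+j}\,e^{-2\pi\imath j\omega/W},\qquad 0\le r<R .
\end{equation}
Row $r$ depends only on the block $\xi_r=(\varepsilon_{rL},\dots,\varepsilon_{rL+L-1})^T$. In the RD the chips are independent uniform signs.

\subsection{Signal Recovery}
The RIP constant of order $S$ is $\delta_S=|||\Phi^*\Phi-\mathrm I|||$. We will control $\Phi$ on the set
\[
\mathcal K_S=\{x\in\mathbb C^W:\ \|x\|\le1,\ \|x\|_1\le\sqrt S\},
\]
which contains all $S$-sparse unit vectors. A lower bound on such a set gives recovery by the following standard argument.

Suppose that $\|\Phi x\|^2\ge a\|x\|^2$ whenever $\|x\|_1\le4\sqrt S\|x\|$. Let $\|y-\Phi\alpha\|\le\epsilon$, let $\hat\alpha$ minimize $\|v\|_1$ subject to $\|y-\Phi v\|\le\epsilon$, and let $\alpha_S$ retain the $S$ largest entries of $\alpha$. Then
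\begin{equation}\label{eq:recovery}
\|\hat\alpha-\alpha\|\le\max\big\{2\epsilon/\sqrt a,\ \|\alpha-\alpha_S\|_1/\sqrt S\big\}.
\end{equation}
Indeed, $x=\hat\alpha-\alpha$ satisfies $\|\Phi x\|\le2\epsilon$ and $\|x\|_1\le2\sqrt S\|x\|+2\|\alpha-\alpha_S\|_1$. The first bound in \eqref{eq:recovery} holds if $\|x\|_1\le4\sqrt S\|x\|$, and the second holds otherwise.

\section{Constrained Random Demodulator}\label{sec:crd}
In the CRD the chips are dependent. We describe the dependence within a block and between blocks by separate parameters.

\subsection{Dependence Distance}
\begin{definition}
The sequence has \emph{dependence distance} $\ell$ if, for every $j$, the joint law of $(\varepsilon_i)_{i\le j}$ and $(\varepsilon_i)_{i\ge j+\ell}$ is within $W^{-2}$ in total variation of the product of their laws. It is \emph{$\ell$-dependent} if these two vectors are always independent.\footnote{In \cite{harms} the distance is defined by vanishing correlations, but the proof uses independence, so we read \eqref{eq:old} as a statement about $\ell$-dependent sequences. Vanishing correlations are not enough. If every block is an independent random sign times one common, uniformly chosen row of a Hadamard matrix, then the chips are uncorrelated, yet columns $\omega$ and $\omega+R$ of $\Phi$ are linearly dependent.} It has \emph{sub-Gaussian constant} $\kappa$ if
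\begin{equation}\label{eq:subg}
\E e^{\langle u,\xi_r\rangle}\le e^{\kappa^2\|u\|^2/2}\qquad\text{for all $r$ and all }u\in\mathbb R^L .
\end{equation}
\end{definition}
As in \cite{harms}, we will split the rows into residue classes modulo
\begin{equation}\label{eq:m}
m=1+\lceil(\ell-1)/L\rceil .
\end{equation}
Chips in different blocks of one class are at distance at least $\ell$.

\subsection{The Gram Matrix}
Write $\E\Phi^*\Phi=\mathrm I+\Delta$. Then $\mathrm I+\Delta=\mathrm F^*\Sigma\mathrm F$, where $\Sigma$ is block diagonal with blocks $\E\xi_r\xi_r^T$. Put
\begin{equation}\label{eq:sigma}
\sigma^2=\|\mathrm I+\Delta\|=\max_r\|\E\xi_r\xi_r^T\| ,
\end{equation}
so that $1\le\sigma\le\kappa$. Suppose the sequence is stationary with a continuous power spectrum $F_\varepsilon(\theta)=\sum_n\E[\varepsilon_0\varepsilon_n]e^{-\imath n\theta}$, whose extreme values are $F_{\min}$ and $F_{\max}$. Each block of $\Sigma$ is then a Toeplitz matrix with symbol $F_\varepsilon$, and hence
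\begin{equation}\label{eq:spec}
F_{\min}\,\mathrm I\preceq\mathrm I+\Delta\preceq F_{\max}\,\mathrm I .
\end{equation}

\subsection{Main Results}
\begin{theorem}[RIP for the CRD]\label{thm:upper}
Let the modulating sequence have dependence distance $\ell$ and sub-Gaussian constant $\kappa$, and define $m$ and $\sigma$ by \eqref{eq:m} and \eqref{eq:sigma}. If $\delta\in(0,1)$ and
\begin{equation}\label{eq:rate}
R\ge C\,m\kappa^2\sigma^2\,\delta^{-2}\log^2(em\kappa/\delta)\;S(\log W+\log S\log\log W),
\end{equation}
then with probability $1-\mathcal O(W^{-1})$,
\begin{equation}\label{eq:concl}
\sup_{x\in\mathcal K_S}\big|\|\Phi x\|^2-x^*(\mathrm I+\Delta)x\big|\le\delta .
\end{equation}
In particular, $\delta_S\le\delta+|||\Delta|||$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. For the RD we have $m=\kappa=\sigma=1$ and $\Delta=0$, so $\delta_S\le\delta$ as soon as $R\ge C\delta^{-2}\log^2(e/\delta)R_\star$.

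For the converse, call $\varepsilon$ a \emph{Markov sequence} if it has mean zero and $\varepsilon_j$ is a fixed function of the $j$th state of a stationary, irreducible, aperiodic Markov chain with finitely many states. Independent uniform signs are an example.

\begin{theorem}[Necessary sampling rate]\label{thm:lower}
Fix a Markov sequence with $F_\varepsilon(0)>0$ and numbers $0<a_1\le a_2$. There are $c>0$ and $L_0$, depending only on these data, with the following property. Suppose that $S\ge2$, that $W/R\ge L_0$, and that with probability at least $1/2$,
\begin{equation}\label{eq:twosided}
a_1\|x\|^2\le\|\Phi x\|^2\le a_2\|x\|^2\qquad\text{for all $S$-sparse }x .
\end{equation}
Then
\[
R\ge c\,S\big(\log W+\log S\,\log\min\{W/R,\ \log W\}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For the RD at fixed $\delta$, the two theorems agree up to constants whenever $W/R\ge(\log W)^\gamma$ with $\gamma>0$ fixed and $W$ large.

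\section{Finitely Dependent Sequences}\label{sec:dep}
We first specialize Theorem~\ref{thm:upper} to the setting of \eqref{eq:old}. No relation between $\ell$ and $W/R$ is required.

\begin{corollary}\label{cor:dep}
Let the modulating sequence be $\ell$-dependent with mean zero, and let $\delta\in(0,1)$. If
\[
R\ge C\ell\sigma^2\delta^{-2}\log^2(e\ell/\delta)\,R_\star ,
\]
then \eqref{eq:concl} holds with probability $1-\mathcal O(W^{-1})$. Here $\sigma^2\le\min\{\ell,\,1+\|\Delta\|\}$.
\end{corollary}
\begin{IEEEproof}
Sorting indices modulo $\ell$ splits a block into $\min\{\ell,L\}$ families, each made of independent signs. H\"older's inequality gives \eqref{eq:subg} with $\kappa^2=\min\{\ell,L\}$. Since $m\le2+\ell/L$, we have $m\kappa^2\le3\ell$.
\end{IEEEproof}

Whenever \eqref{eq:old} can hold we have $\ell/\delta\le W$. The rate in Corollary~\ref{cor:dep} is then at most $C\ell^2\delta^{-2}S\log^3W\log\log W$, so it improves on \eqref{eq:old} for all values of the parameters.

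\section{Markov-Generated RLL Sequences}\label{sec:rll}
The Markov-generated RLL sequences of \cite{harms} are stationary sequences made of runs of alternating sign. The run lengths are independent copies of a variable $T\in\{d+1,\dots,k+1\}$. We call such a sequence \emph{nondegenerate} if $T$ takes each of two consecutive values $t,t+1$ with positive probability. The sign and age of the current run then form an irreducible chain with cycles of lengths $2t$ and $2t+1$. Hence $\varepsilon$ is a Markov sequence.

\subsection{Mixing and Power Spectrum}
For any Markov sequence there are $A\ge1$ and $\rho<1$ such that, from any state, the law of the chain after $n$ steps is within $A\rho^n$ of stationarity in total variation. So we may take $\ell=\mathcal O(\log W)$. Also, the $j$th increment of the Doob martingale of $\sum_ju_j\varepsilon_j$ is at most $4A\sum_{n\ge0}\rho^n|u_{j+n}|$ in absolute value. The inequalities of Azuma and Young then give \eqref{eq:subg} with $\kappa=4A/(1-\rho)$, which does not depend on $W$.

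The spectrum of an RLL sequence is classical (see \cite{ghs}). With $\hat p(\theta)=\E e^{\imath\theta T}$, it is
\begin{equation}\label{eq:rllspec}
F_\varepsilon(\theta)=\frac{1}{\E T\,\sin^2(\theta/2)}\cdot\frac{1-|\hat p(\theta)|^2}{|1+\hat p(\theta)|^2}\quad(0<\theta<2\pi),\qquad F_\varepsilon(0)=\frac{\operatorname{Var}T}{\E T}.
\end{equation}
To see this, note that $\varepsilon_j-\varepsilon_{j-1}$ is an alternating renewal train of pulses of height $2$. Its spectrum $4\sin^2(\theta/2)F_\varepsilon(\theta)$ therefore equals $(4/\E T)\re\big(1+2\sum_{i\ge1}(-\hat p(\theta))^i\big)$. The value at $0$ follows by continuity. For a nondegenerate sequence, $|\hat p(\theta)|<1$ on $(0,2\pi)$ and $\operatorname{Var}T>0$. Thus $F_{\min}>0$.

\subsection{Sampling and Recovery}
\begin{theorem}[RLL sequences]\label{thm:rll}
For each nondegenerate Markov-generated RLL sequence there is a constant $C_\varepsilon$ with the following property. If $C_\varepsilon R_\star\le R\le W/\log W$, then with probability $1-\mathcal O(W^{-1})$,
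\begin{equation}\label{eq:rll}
\tfrac12F_{\min}\|x\|^2\le\|\Phi x\|^2\le2F_{\max}\|x\|^2\qquad\text{whenever }\|x\|_1\le4\sqrt S\|x\| .
\end{equation}
On this event \eqref{eq:recovery} holds for every input, with $a=F_{\min}/2$. Conversely, if $S\ge2$, $W$ is large, $R\le W/\log W$, and \eqref{eq:rll} has probability at least $1/2$, then $R\ge R_\star/C_\varepsilon$.
\end{theorem}
\begin{IEEEproof}
Since $L\ge\log W$, the parameters $m,\kappa,\sigma$ are bounded by constants depending only on the sequence. Apply Theorem~\ref{thm:upper} with $16S$ in place of $S$ and $\delta=F_{\min}/2$, and use \eqref{eq:spec}. The converse is Theorem~\ref{thm:lower}.
\end{IEEEproof}

The criterion used in \cite{harms} asks for a spectrum inside $(0,2)$. Theorem~\ref{thm:rll} shows that recovery needs no such restriction. When $W/R<\log W$, Theorem~\ref{thm:upper} still applies, with $m=\mathcal O(R\log W/W)$.

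\section{Conclusions}
At fixed distortion and compression ratio at least $\log W$, the RD and the CRD with any nondegenerate Markov-generated RLL sequence have the same threshold for the two-sided bound \eqref{eq:twosided}, with $a_1=F_{\min}/2$ and $a_2=2F_{\max}$. Its order is $S(\log W+\log S\log\log W)$, and the run-length constraint affects only the constant.

Three questions remain open. When $W/R=(\log W)^{o(1)}$, our two bounds for the RD can differ by a factor of up to $\log\log W$. We do not know the exact dependence on $\delta$; the bound of \cite{zhang} has no factor $\log^2(e/\delta)$ and can be smaller than ours when $\delta$ is extremely small. Finally, the $\log\log W$ in Theorem~\ref{thm:lower} comes from the upper inequality in \eqref{eq:twosided}, so it may not be needed for recovery alone.

\appendices
\section{Restricted Isometry Property of the CRD}\label{app:upper}
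The proof sorts the rows into levels according to the energy of the input in each window. Lemma~\ref{lem:envelope} shows that the levels can be described at a total cost of $\log R\log K$. Lemma~\ref{lem:single} treats one level, for inputs close in relative entropy to a known center. Lemma~\ref{lem:multi} chooses the centers so that the relative entropies have a sum of order $\log W$.

\subsection{Normalization and Standard Facts}
By \eqref{eq:rate} we may assume $K\ge e^2$. Let $v_\omega=L^{-1/2}(e^{-2\pi\imath j\omega/W})_{0\le j<L}$, a unit vector in $\mathbb C^L$. For $z\in\mathbb C^W$ put
\[
f_r(z)=\sum_\omega z_\omega e^{-2\pi\imath r\omega/R}v_\omega,\qquad y_r(z)=\xi_r^Tf_r(z)=\sqrt R\,(\Phi z)_r .
\]
The vector $f_r(z)$ is $\sqrt R$ times the $r$th block of $\mathrm Fz$. For $z\in\mathcal Z:=S^{-1/2}\mathcal K_S$ we therefore have
\begin{equation}\label{eq:basic}
\|f_r(z)\|\le\|z\|_1\le1,\qquad\sum_r\|f_r(z)\|^2\le K .
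\end{equation}
Our goal is to show that $\big|\sum_r(|y_r(z)|^2-\E|y_r(z)|^2)\big|\le\delta K$ for all $z\in\mathcal Z$.

Let $\mathcal A$ consist of the $4W$ vectors $\pm\sqrt2\,\mathrm e_\omega$ and $\pm\sqrt2\,\imath\,\mathrm e_\omega$, where $\mathrm e_\omega$ is a coordinate vector. Every $z\in\mathcal Z$ is the mean of a probability measure on $\mathcal A$. For any probability measure $\nu$ on $\mathcal A$, we write $f_r(\nu)$ and $y_r(\nu)$ for the values at its mean.

We use four standard facts. In the first two, $\mathcal T$ is a subset of a Euclidean ball of radius $\lambda$ about the origin.
\begin{enumerate}
\item[(F1)] If a random vector $\xi$ satisfies the inequality in \eqref{eq:subg}, $\mathrm g$ is standard Gaussian, and $u\ge1$, then with probability at least $1-2e^{-u^2}$,
\[
\sup_{t\in\mathcal T}\langle\xi,t\rangle\le C\kappa\Big(\E\sup_{t\in\mathcal T}\langle\mathrm g,t\rangle+u\lambda\Big).
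\]
This is the tail form of Talagrand's comparison inequality \cite[Sec.~8.6]{vershynin}.
\item[(F2)] For a vector $s$ of independent uniform signs, $\sup_{\mathcal T}\langle s,t\rangle$ exceeds its mean by more than $u\lambda$ with probability at most $e^{-u^2/8}$. If $\varphi$ is $b$-Lipschitz and $\varphi(0)=0$, then $\E\sup_{\mathcal T}\sum_rs_r\varphi(t_r)\le b\,\E\sup_{\mathcal T}\langle s,t\rangle$ \cite[Chs.~6 and 11]{blm}.
\item[(F3)] Let $\Psi(\nu)$ be the relative entropy of $\nu$ with respect to the uniform measure on $\mathcal A$, so that $0\le\Psi\le\log(4W)$. On a nonempty closed convex set, $\Psi$ has a unique minimizer $\nu_*$, and $\KL(\nu\|\nu_*)\le\Psi(\nu)-\Psi(\nu_*)$ for every $\nu$ in the set \cite{csiszar}.
\item[(F4)] If real random variables $(G_a)_{a\in\mathcal A}$ satisfy $\E e^{\beta G_a}\le e^{\beta^2V/2}$ for all $\beta>0$, then for fixed $\nu_*$,
\[
\E\sup_{\KL(\nu\|\nu_*)\le D}\int G\,d\nu\le\sqrt{2VD}.
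\]
This follows from $\beta\int G\,d\nu\le\KL(\nu\|\nu_*)+\log\int e^{\beta G}d\nu_*$ and Jensen's inequality.
\end{enumerate}

\subsection{Describing the Levels}
Put $J=\lceil\log_4R\rceil$ and $\lambda_i=12\cdot2^{-i}$. The next lemma is deterministic.

\begin{lemma}[Envelopes]\label{lem:envelope}
One can assign to each $z\in\mathcal Z$ a partition $B_0,\dots,B_J$ of the rows, with empty parts allowed, and to each initial segment $(B_0,\dots,B_i)$ that occurs a weight $w(B_0,\dots,B_i)\ge0$, such that the following hold. For each $i$, the sum of $e^{-w}$ over the distinct segments $(B_0,\dots,B_i)$ is at most $1$. For each $z$,
\[
\|f_r(z)\|\le\lambda_i\ \ (r\in B_i),\qquad\sum_i\lambda_i^2|B_i|\le CK,\qquad\sum_i\lambda_i^2\,w(B_0,\dots,B_i)\le C\log R\log K .
\]
\end{lemma}
\begin{IEEEproof}
\emph{Folding the spectrum.} Give $\mathbb Z_R$ the uniform probability measure, and write $\|\cdot\|_{L^p}$ for the norms of vector-valued functions on it. Put $\hat f(b)=R\sum_{\omega\equiv b\ (R)}z_\omega v_\omega$. Then
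\[
f_r=\frac1R\sum_be^{-2\pi\imath rb/R}\hat f(b),\qquad\|\hat f\|_{L^1}\le1,\qquad\|\hat f\|_{L^2}^2\le K,
\]
by \eqref{eq:basic} and Parseval's identity. Let $q=\log K\ge2$ and $p=q/(q-1)$. H\"older's inequality gives $\|\hat f\|_{L^p}\le K^{1/q}=e$.

Apply the Johnson--Lindenstrauss lemma \cite[Sec.~5.3]{vershynin} to the real and imaginary parts of the $2R$ vectors $f_r$ and $\hat f(b)$. It gives a real matrix $\mathrm A$ with $d_0=\lceil C\log R\rceil$ rows that changes each of their norms by a factor between $1/2$ and $2$. Put $\phi_r=\mathrm Af_r$ and $\hat\phi=\mathrm A\hat f$. Then $\|\hat\phi\|_{L^p}\le2e$, $\sum_r\|\phi_r\|^2\le4K$, and $\|f_r\|\le2\|\phi_r\|$.

\emph{The potential.} For functions $\mathbb Z_R\to\mathbb C^{d_0}$, use the real inner product $\langle\theta,\chi\rangle=R^{-1}\re\sum_b\theta(b)^*\chi(b)$. Let $\psi(\theta)=\frac12\|\theta\|_{L^q}^2$. Away from $0$, its second derivative in a direction $\chi$ is at most
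\[
(q-1)\|\theta\|_{L^q}^{2-q}\,\frac1R\sum_b\|\theta(b)\|^{q-2}\|\chi(b)\|^2\le q\|\chi\|_{L^q}^2 .
\]
Since $\psi$ is continuously differentiable, it follows that
\begin{equation}\label{eq:smooth}
\psi(\theta+\chi)\le\psi(\theta)+\langle\nabla\psi(\theta),\chi\rangle+\tfrac q2\|\chi\|_{L^q}^2 .
\end{equation}
The potential $\langle\hat\phi,\theta\rangle-\psi(\theta)$ vanishes at $\theta=0$ and never exceeds $\frac12\|\hat\phi\|_{L^p}^2\le2e^2$. A state $\theta$ defines predictions
\[
\tilde\phi_r=\frac1R\sum_be^{-2\pi\imath rb/R}\,\nabla\psi(\theta)(b).
\]

\emph{The descent.} Fix, independently of $z$, a $1/2$-net $\mathcal U$ of the unit sphere of $\mathbb C^{d_0}$ with $|\mathcal U|\le5^{2d_0}$. Start from $\theta=0$ and run stages $i=0,\dots,J$ without resetting $\theta$. In stage $i$, as long as some row has $\|\phi_r-\tilde\phi_r\|>2^{-i}$, choose such a row and a $u\in\mathcal U$ with $\re u^*(\phi_r-\tilde\phi_r)>2^{-i-1}$. Then add to $\theta$ the function
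\[
b\mapsto\frac{2^{-i}}{2q}\,e^{2\pi\imath rb/R}\,u .
\]
By \eqref{eq:smooth}, this correction raises the potential by at least $4^{-i}/(4q)-4^{-i}/(8q)$. So every stage ends, and the numbers $n_i$ of corrections satisfy
\begin{equation}\label{eq:budget}
\sum_i4^{-i}n_i\le16e^2\log K .
\end{equation}

\emph{The partition.} At the end of stage $i<J$, let $B_i$ consist of the rows not yet assigned for which $\|\tilde\phi_r\|>2\cdot2^{-i}$. Let $B_J$ consist of all remaining rows. A row in $B_i$ with $i\ge1$ was not assigned in stage $i-1$, so $\|\phi_r\|\le6\cdot2^{-i}$ and $\|f_r\|\le\lambda_i$. For $i=0$ this bound follows from \eqref{eq:basic}. A row in $B_i$ with $i<J$ has $\|\phi_r\|>2^{-i}$, and $4^{-J}|B_J|\le1$. Hence $\sum_i4^{-i}|B_i|\le4K+1$.

\emph{The weights.} Record each correction by the letter $(r,u)$, and the end of each stage by a separator. The alphabet has $n_*=R|\mathcal U|+1$ letters, and $\log(2n_*)\le C\log R$. The word recorded through stage $i$ has length $\sum_{j\le i}(n_j+1)$. It determines all states so far, and hence $(B_0,\dots,B_i)$, without knowledge of $z$ or $\mathrm A$. Let $w$ be $\log(2n_*)$ times the length of the shortest word that produces the segment. Then $\sum e^{-w}\le\sum_{n\ge1}2^{-n}=1$. The last claim follows from \eqref{eq:budget} and $\sum_{i\ge j}4^{-i}=\frac43\,4^{-j}$.
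\end{IEEEproof}

\subsection{A Single Level}
In this subsection and the next, $\mathcal R$ is a set of rows whose blocks are independent, and $(s_r)$ are independent uniform signs, independent of the blocks. Fix $\eta\in(0,1/2]$ and put
\[
\Lambda=\log(e\kappa/\eta),\qquad\tau=C_1\kappa^2\Lambda,
\]
where $C_1$ is a sufficiently large absolute constant.

We need one moment bound. For a unit vector $v\in\mathbb C^L$, let $Z=|\xi_r^Tv|^2$. Then $\E Z\le\sigma^2$. Also $Z$ is a convex combination of the squares of two real marginals of $\xi_r$ in unit directions, so \eqref{eq:subg} gives $\E e^{Z/(4\kappa^2)}\le\sqrt2$. For $Z>\tau\ge16\kappa^2$ we have $Ze^{Z/\tau}\le16\kappa^2e^{Z/(4\kappa^2)}e^{-\tau/(8\kappa^2)}$. For large $C_1$ it follows that $\E Ze^{Z/\tau}\le e\sigma^2+1\le4\sigma^2$. Since $1+t^2/2\le e^t\le1+te^t$ for $t\ge0$,
\begin{equation}\label{eq:mgf}
\E e^{Z/\tau}\le1+4\sigma^2/\tau,\qquad\E Z^2\le8\tau\sigma^2 .
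\end{equation}

\begin{lemma}[One level]\label{lem:single}
Fix $B\subset\mathcal R$, $\lambda>0$, $D\ge1$, $N\ge\log W$, and a probability measure $\nu_*$ on $\mathcal A$. Let
\[
\mathcal M=\{\nu:\ \KL(\nu\|\nu_*)\le D,\ \ \|f_r(\nu)\|\le\lambda\text{ for all }r\in B\}.
\]
With probability at least $1-Ce^{-N}$, every $\nu\in\mathcal M$ satisfies
\[
\Big|\sum_{r\in B}s_r|y_r(\nu)|^2\Big|\le C\eta\Big(\sigma^2\lambda^2|B|+\sum_{r\in B}|y_r(\nu)|^2\Big)+\frac{C\tau}\eta\,(D+\lambda^2N).
\]
\end{lemma}
\begin{IEEEproof}
We may assume that $B$ and $\mathcal M$ are nonempty. Write $n=|B|$, $U=D+\lambda^2N$, and $y_r=y_r(\nu)$.

\emph{Step 1: large samples.} Fix $E\subset B$ with $|E|=j\ge1$ and a unit vector $a\in\mathbb C^E$. Then $\re\sum_{r\in E}\bar a_ry_r$ is the inner product of $(\xi_r)_{r\in E}$ with the vector $(\re\bar a_rf_r(\nu))_{r\in E}$. For $\nu\in\mathcal M$ this vector has norm at most $\lambda$. It is linear in $\nu$ and has norm at most $\sqrt2$ at each point of $\mathcal A$. By (F4), the set of these vectors has Gaussian width at most $2\sqrt D$.

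Apply (F1) with $u^2=N+6j\log(en/j)$. Take a union bound over $j$, over the at most $(en/j)^j$ sets $E$, and over $a$ in a $1/2$-net of size at most $25^j$. With probability at least $1-2e^{-N}$, all $\nu\in\mathcal M$ and all nonempty $E\subset B$ satisfy
\begin{equation}\label{eq:subsets}
\sum_{r\in E}|y_r|^2\le C_0\kappa^2\big(U+\lambda^2|E|\log(en/|E|)\big),
\end{equation}
where $C_0$ is absolute.

Take $E=\{r\in B:|y_r|^2>\tau\lambda^2\}$ and $\gamma=\eta^2/\kappa^4$. Note that $\log(e/\gamma)\le4\Lambda$ and $\kappa^2\gamma\log(e/\gamma)\le2\eta$. If $|E|\ge\gamma n$ and $C_1\ge8C_0$, then the last term of \eqref{eq:subsets} is at most $\frac12\tau\lambda^2|E|$, which is at most half the left side. If $|E|<\gamma n$, then that term is at most $2C_0\eta\lambda^2n$, because $j\log(en/j)$ increases on $(0,n]$. In both cases,
\begin{equation}\label{eq:tail}
\sum_{r\in B}|y_r|^2\,1\{|y_r|^2>\tau\lambda^2\}\le C\kappa^2U+C\eta\lambda^2n .
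\end{equation}

\emph{Step 2: columns.} By \eqref{eq:mgf}, independence, and Markov's inequality, with probability at least $1-We^{-2N}\ge1-e^{-N}$,
\begin{equation}\label{eq:col}
\max_\omega\sum_{r\in B}|\xi_r^Tv_\omega|^2\le4\sigma^2n+2\tau N .
\end{equation}

\emph{Step 3: truncated samples.} Condition on blocks that satisfy \eqref{eq:tail} and \eqref{eq:col}. Put
\[
\varphi(y)=\min\{(\re y)^2,\tau\lambda^2\}+\min\{(\im y)^2,\tau\lambda^2\}.
\]
The sum $\sum_{r\in B}\big||y_r|^2-\varphi(y_r)\big|$ is bounded by \eqref{eq:tail}, so it remains to bound $\sum_{r\in B}s_r\varphi(y_r)$. Each of the two terms of $\varphi$ is a $2\sqrt\tau\lambda$-Lipschitz function of a real variable. We apply the contraction inequality in (F2) to each, followed by (F4) with $V=2(4\sigma^2n+2\tau N)$, which is valid by \eqref{eq:col}. This gives
\[
\E_s\sup_{\nu\in\mathcal M}\sum_{r\in B}s_r\varphi(y_r)\le C\sqrt{\tau D\,(\sigma^2\lambda^2n+\tau\lambda^2N)}\le C\eta\sigma^2\lambda^2n+C\tau U/\eta .
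\]

For an integer $1\le P\le W$, let $\mathcal M_P$ be the set of $\nu\in\mathcal M$ with $\sum_{r\in B}|y_r|^2\le P\lambda^2$. Since $|y_r|^2\le L\lambda^2$, we have $\mathcal M_W=\mathcal M$. On $\mathcal M_P$ we have $\sum_r\varphi(y_r)^2\le2\tau P\lambda^4$. By (F2), with probability at least $1-e^{-2N}$, the supremum over $\mathcal M_P$ exceeds its mean by at most
\[
C\lambda^2\sqrt{\tau PN}\le C\eta P\lambda^2+C\tau\lambda^2N/\eta .
\]
Take a union bound over $P$. For each $\nu$ use the least admissible $P$, for which $P\lambda^2\le\lambda^2+\sum_{r\in B}|y_r|^2$. This proves the upper bound. Replacing $s$ by $-s$ gives the lower bound.
\end{IEEEproof}

\subsection{All Levels}
For $z\in\mathcal Z$, let $(B_i)$ be the partition of Lemma~\ref{lem:envelope}. Put
\[
B_i'=B_i\cap\mathcal R,\qquad M(z)=\sum_i\lambda_i^2|B_i'|,\qquad Y(z)=\sum_{r\in\mathcal R}|y_r(z)|^2,\qquad Q=\frac\tau\eta\big(\Lambda\log W+\log R\log K\big).
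\]
The quantity $M(z)$ is not random, and $\E Y(z)\le\sigma^2M(z)$.

\begin{lemma}[All levels]\label{lem:multi}
With probability at least $1-CW^{-3}$, every $z\in\mathcal Z$ satisfies
\[
\Big|\sum_{r\in\mathcal R}s_r|y_r(z)|^2\Big|\le C\eta\big(\sigma^2M(z)+Y(z)\big)+CQ .
\]
\end{lemma}
\begin{IEEEproof}
Let $h=\lceil\log_4(\tau/\eta^3)\rceil$, so that $1\le h\le C\Lambda$.

\emph{Step 1: entropy projections.} Fix the blocks and $z$. For $r\in B_j'$, let $\zeta_r\in\mathbb Z+\imath\mathbb Z$ be a nearest lattice point to $y_r(z)/(\eta\lambda_j)$. Let $\mathcal C_i$ be the set of probability measures $\nu$ on $\mathcal A$ such that
\begin{equation}\label{eq:cells}
\|f_r(\nu)\|\le\lambda_j\quad\text{and}\quad|y_r(\nu)-\eta\lambda_j\zeta_r|\le\eta\lambda_j\qquad\text{for all }j\le i\text{ and }r\in B_j' .
\end{equation}
For $i<0$ there is no constraint. These sets are closed, convex, and decreasing in $i$, and they contain any measure with mean $z$. Let $\nu_i$ minimize $\Psi$ on $\mathcal C_i$. By (F3),
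\[
\KL(\nu_i\|\nu_{i-h})\le\Psi(\nu_i)-\Psi(\nu_{i-h}).
\]
The right sides telescope. Hence the integers $D_i=1+\lfloor\KL(\nu_i\|\nu_{i-h})\rfloor$ satisfy
\begin{equation}\label{eq:telescope}
\sum_{i=0}^JD_i\le J+1+h\log(4W)\le C\Lambda\log W .
\end{equation}

\emph{Step 2: a union bound.} A \emph{label} consists of an index $0\le i\le J$, a segment $(B_0,\dots,B_i)$ from Lemma~\ref{lem:envelope}, lattice points $\zeta_r$ for the rows in $\bigcup_{j\le i-h}B_j'$, and an integer $D\ge1$. The set of labels is not random. To a label we attach
\[
N=4\log W+w(B_0,\dots,B_i)+D+2\sum_{j\le i-h}\sum_{r\in B_j'}(1+|\zeta_r|).
\]
Since $\sum_{\zeta\in\mathbb Z+\imath\mathbb Z}e^{-2(1+|\zeta|)}\le1$, the sum of $e^{-N}$ over all labels is at most $(J+1)W^{-4}\le W^{-3}$.

A label and the blocks indexed by $\bigcup_{j\le i-h}B_j'$ determine a set $\mathcal C_{i-h}$ through \eqref{eq:cells}. Let $\nu_*$ be the minimizer of $\Psi$ on this set, or the uniform measure if the set is empty. Because $h\ge1$, the measure $\nu_*$ is independent of the blocks and signs indexed by $B_i'$. We may therefore condition on it and apply Lemma~\ref{lem:single} with $B=B_i'$, $\lambda=\lambda_i$, and the $D$ and $N$ of the label. With probability at least $1-CW^{-3}$, the conclusion of that lemma holds for all labels at once. We work on this event.

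\emph{Step 3: summation.} Given $z$ and $i$, use the label formed from the data of Step~1 with $D=D_i$, and call its attached number $N_i$. For this label $\nu_*=\nu_{i-h}$ and $\nu_i\in\mathcal M$. For $r\in B_i'$, \eqref{eq:cells} gives $|y_r(\nu_i)-y_r(z)|\le2\eta\lambda_i$, and hence
\[
\big||y_r(\nu_i)|^2-|y_r(z)|^2\big|\le C\eta\big(|y_r(z)|^2+\lambda_i^2\big).
\]
Summing the conclusion of Lemma~\ref{lem:single} over $i$, we obtain
\begin{equation}\label{eq:sum}
\Big|\sum_{r\in\mathcal R}s_r|y_r(z)|^2\Big|\le C\eta(\sigma^2M+Y)+\frac{C\tau}\eta\sum_i(D_i+\lambda_i^2N_i).
\end{equation}

Each $\zeta_r$ with $r\in B_j'$ enters only the labels with $i\ge j+h$. The total contribution of the lattice points to $\sum_i\lambda_i^2N_i$ is therefore at most
\[
C4^{-h}\sum_j\sum_{r\in B_j'}\lambda_j^2\Big(2+\frac{|y_r(z)|}{\eta\lambda_j}\Big)\le\frac{C4^{-h}}\eta(M+Y)\le\frac{C\eta^2}\tau(M+Y).
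\]
By Lemma~\ref{lem:envelope} and \eqref{eq:telescope}, all other terms of $\sum_i(D_i+\lambda_i^2N_i)$ add up to at most $C(\Lambda\log W+\log R\log K)$. Substituting these two bounds into \eqref{eq:sum} proves the lemma.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\emph{Removing the signs.} Keep $\mathcal R$ as above, and let primes denote quantities computed from an independent copy of the blocks. Apply Lemma~\ref{lem:multi} to both copies with the same signs. Exchanging the two copies of block $r$ whenever $s_r=-1$ preserves their joint law and leaves $Y+Y'$ unchanged. So with probability at least $1-CW^{-3}$, for all $z\in\mathcal Z$,
\[
|Y-Y'|\le C\eta(\sigma^2M+Y+Y')+CQ .
\]
Since $Y\le Y'+|Y-Y'|$, for $\eta$ below an absolute constant this implies
\begin{equation}\label{eq:ghost}
|Y-Y'|\le C\eta(\sigma^2M+Y')+CQ\qquad\text{for all }z\in\mathcal Z .
\end{equation}

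By Markov's inequality, outside an event of probability $CW^{-3}$ the first copy is such that \eqref{eq:ghost} has conditional probability greater than $1/2$. Fix such a first copy and any $z$. By \eqref{eq:mgf} and \eqref{eq:basic}, $\operatorname{Var}Y'\le8\tau\sigma^2M$. So with probability at least $1/2$,
\[
|Y'-\E Y|\le4\sqrt{\tau\sigma^2M}\le2\eta\sigma^2M+2Q .
\]
Some second copy satisfies both this inequality and \eqref{eq:ghost}. Using $\E Y\le\sigma^2M$, we conclude that with probability at least $1-CW^{-3}$,
\begin{equation}\label{eq:class}
|Y(z)-\E Y(z)|\le C\eta\sigma^2M(z)+CQ\qquad\text{for all }z\in\mathcal Z .
\end{equation}

\emph{Dependent blocks.} Now let $\mathcal R$ be a residue class of rows modulo $m$. By induction on the number of rows, the joint law of its blocks is within $|\mathcal R|W^{-2}$ in total variation of the product of their laws. The event \eqref{eq:class} involves only these blocks, and $\E Y$ depends only on their marginals. Since $m\le W$ by \eqref{eq:rate}, the event \eqref{eq:class} holds for all $m$ classes except with probability $CmW^{-3}+RW^{-2}=\mathcal O(W^{-1})$. The quantities $M(z)$ of the classes add up to at most $CK$, so
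\[
\sup_{z\in\mathcal Z}\Big|\sum_r\big(|y_r(z)|^2-\E|y_r(z)|^2\big)\Big|\le C\eta\sigma^2K+CmQ .
\]

\emph{Choice of parameters.} Take $\eta=c\delta/\sigma^2$, and put $\Lambda_0=\log(em\kappa/\delta)$. Since $\sigma\le\kappa$, we have $\Lambda\le C\Lambda_0$. The last display is at most $\delta K$ provided that
\begin{equation}\label{eq:need}
K\ge Cm\kappa^2\sigma^2\delta^{-2}\Lambda_0\big(\Lambda_0\log W+\log(SK)\log K\big).
\end{equation}
The ratio of the right side to $K$ decreases for $K\ge e^2$. It therefore suffices to verify \eqref{eq:need} at
\[
K_0=C_2\,m\kappa^2\sigma^2\delta^{-2}\Lambda_0^2\,R_\star/S,
\]
where $C_2$ is the constant in \eqref{eq:rate}. We have $\log K_0\le\log C_2+C\Lambda_0+C\log\log W$. Also $K_0\le K\le W$, which gives $\Lambda_0\le2\log W$. Thus
\[
\log(SK_0)\log K_0=\log S\log K_0+\log^2K_0\le C(\log C_2)^2\,\Lambda_0\,R_\star/S .
\]
So \eqref{eq:need} holds once $C_2$ is large enough. This completes the proof. \hfill$\blacksquare$

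\section{Necessity of the Sampling Rate}\label{app:lower}
We first construct a sparse input whose measured energy is large.

\begin{lemma}[An input with large gain]\label{lem:gain}
For a Markov sequence with $F_\varepsilon(0)>0$, there are constants $c_0\in(0,1)$ and $R_0$ such that the following holds. Let $R\ge R_0$, and let $n,g,t$ be positive integers with
\[
t\le c_0L,\qquad tg\le c_0\log R,\qquad20^ng\le c_0K .
\]
Then with probability at least $3/4$, some $S$-sparse unit vector $x$ satisfies $\|\Phi x\|^2\ge ngt/(4K)$.
\end{lemma}
\begin{IEEEproof}
From any initial state, the rescaled partial sums of the chips converge in law to a Brownian motion of variance $F_\varepsilon(0)$ \cite[Ch.~17]{mt}. So there are $p_0>0$ and $u_0$ with the following property. For every $u\ge u_0$ and every current state, with probability at least $p_0$ the next $u$ chips have sum at least $\sqrt u$, and all their partial sums are at most $2\sqrt u$ in absolute value.

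Cut each block into $t$ pieces whose lengths differ by at most one. For small $c_0$, these lengths are at least $L/(2t)\ge u_0$. Call row $r$ \emph{good} if the above event occurs on all of its pieces. The block of a good row has sum $A_r\ge\sqrt{tL/2}$, and all its partial sums are at most $2A_r$ in absolute value. Summation by parts gives
\begin{equation}\label{eq:abel}
\Big|\sum_{j=0}^{L-1}\varepsilon_{rL+j}e^{-2\pi\imath j\omega/W}-A_r\Big|\le\frac{8\pi\omega}R\,A_r\le\frac{A_r}{10}\qquad\text{for }0\le\omega\le R/300 .
\end{equation}

Form $\lfloor R/g\rfloor$ disjoint groups of $g$ consecutive rows. Given the past, all rows of a group are good with probability at least $p_0^{tg}$, which is at least $R^{-1/2}$ for small $c_0$. The number of such groups thus dominates a binomial variable with mean at least $\sqrt R/(2\log R)$. Since $n\le\log K\le\log R$, for large $R_0$ there are $n$ such groups with probability at least $3/4$. Let $r_1,\dots,r_n$ be their first rows.

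Divide $\mathbb R/\mathbb Z$ into $20$ equal arcs. Classify each integer $\omega\in[0,R/(300g)]$ by the arcs that contain $r_1\omega/R,\dots,r_n\omega/R$. If $c_0\le1/300$, there are at least $20^nS$ such integers, so one class contains a set $\Omega$ of size $S$. Put $x=S^{-1/2}1_\Omega$.

For a row $r$ in one of the $n$ groups, the points $r\omega/R$ with $\omega\in\Omega$ lie in an arc of length $1/20+1/300<1/10$. By \eqref{eq:entries} and \eqref{eq:abel},
\[
|(\Phi x)_r|^2\ge\frac SW\,A_r^2\Big(\cos\frac\pi{10}-\frac1{10}\Big)^2\ge\frac t{4K}.
\]
Summing over these $ng$ rows proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Here constants may depend on the sequence and on $a_1,a_2$.

We begin with the usual volume bound. Any matrix satisfying \eqref{eq:twosided} has $S\le R$, so $W/S\ge L\ge L_0$, and we may assume $L_0\ge4$. Let $s=\lfloor S/2\rfloor$. There are at least $(W/(4s))^{s/2}$ sets of $s$ tones whose pairwise intersections are smaller than $s/2$ \cite[Lemma~10.12]{fr}. Their normalized indicator vectors are mapped by $\Phi$ to $\sqrt{a_1}$-separated points in a ball of radius $\sqrt{a_2}$ in $\mathbb C^R$. Hence $(W/(4s))^{s/2}\le(1+2\sqrt{a_2/a_1})^{2R}$, which gives
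\begin{equation}\label{eq:volume}
K\ge c\log(W/S)\ge c\log L_0 .
\end{equation}

Enlarge $R_0$ so that $c_0\log R_0\ge1$. If $R<R_0$, then $S$ is bounded and \eqref{eq:volume} already proves the theorem. So assume $R\ge R_0$, and put $u=\min\{K,\log R\}$ and $v=\min\{K,L\}$. By \eqref{eq:volume}, we can make $v$ as large as we wish by increasing $L_0$. Choose
\[
t=\lfloor c_0\min\{L,u\}\rfloor,\qquad g=\lfloor c_0u/t\rfloor,\qquad n=\lfloor\log_{20}(c_0v/2)\rfloor .
\]
These are positive integers, and they satisfy
\[
c_0u/2\le tg\le c_0u,\qquad g\le2\max\{1,u/L\}\le2K/v,\qquad n\ge c\log v .
\]
So Lemma~\ref{lem:gain} applies. Its event intersects the event \eqref{eq:twosided}, and therefore $K\ge c\,u\log v$.

For large $L_0$ this rules out $u=K$. Hence
\[
K\ge c\log R\,\log v .
\]
In particular $K\ge c\log S$, which together with \eqref{eq:volume} gives $K\ge c\log W$. It follows that $\log v\ge c\log\min\{L,\log W\}$. Combining these bounds,
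\[
K\ge c\big(\log W+\log S\,\log\min\{L,\log W\}\big),
\]
as claimed.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{tropp} J.~A. Tropp, J.~N. Laska, M.~F. Duarte, J.~K. Romberg, and R.~G. Baraniuk, ``Beyond Nyquist: Efficient sampling of sparse bandlimited signals,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, pp. 520--544, 2010.
\bibitem{zhang} P.~Zhang, L.~Gan, S.~Sun, and C.~Ling, ``Modulated unit-norm tight frames for compressed sensing,'' arXiv:1411.7630, 2014.
\bibitem{kmr} F.~Krahmer, S.~Mendelson, and H.~Rauhut, ``Suprema of chaos processes and the restricted isometry property,'' \emph{Comm. Pure Appl. Math.}, vol.~67, pp. 1877--1904, 2014.
\bibitem{harms} A.~Harms, W.~U. Bajwa, and R.~Calderbank, ``A constrained random demodulator for sub-Nyquist sampling,'' arXiv:1204.0839, 2012.
\bibitem{rv} M.~Rudelson and R.~Vershynin, ``On sparse reconstruction from Fourier and Gaussian measurements,'' \emph{Comm. Pure Appl. Math.}, vol.~61, pp. 1025--1045, 2008.
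\bibitem{bourgain} J.~Bourgain, ``An improved estimate in the restricted isometry problem,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol.~2116. Springer, 2014.
\bibitem{hr} I.~Haviv and O.~Regev, ``The restricted isometry property of subsampled Fourier matrices,'' in \emph{Proc. ACM-SIAM SODA}, 2016.
\bibitem{bik} W.~Burstein, A.~Iosevich, and B.~Krause, ``Fourier ratio and restricted isometry via entropic descent,'' arXiv:2609.22568, 2026.
\bibitem{bik2} W.~Burstein, A.~Iosevich, and B.~Krause, ``A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems,'' arXiv:2610.39025, 2026.
\bibitem{blasiok} J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek, and S.~Rao, ``An improved lower bound for sparse reconstruction from subsampled Hadamard matrices,'' in \emph{Proc. IEEE FOCS}, 2019.
\bibitem{eftekhari} A.~Eftekhari, H.~L. Yap, C.~J. Rozell, and M.~B. Wakin, ``The restricted isometry property for random block diagonal matrices,'' arXiv:1210.3395, 2012.
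\bibitem{npw} J.~Nelson, E.~Price, and M.~Wootters, ``New constructions of RIP matrices with fast multiplication and fewer rows,'' arXiv:1211.0986, 2012.
\bibitem{vh} R.~van Handel, ``Chaining, interpolation and convexity II: The contraction principle,'' \emph{Ann. Probab.}, vol.~46, pp. 1764--1805, 2018.
\bibitem{ghs} A.~Gallopoulos, C.~Heegard, and P.~H. Siegel, ``The power spectrum of run-length-limited codes,'' \emph{IEEE Trans. Commun.}, vol.~37, pp. 906--917, 1989.
\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{csiszar} I.~Csisz\'ar, ``$I$-divergence geometry of probability distributions and minimization problems,'' \emph{Ann. Probab.}, vol.~3, pp. 146--158, 1975.
\bibitem{mt} S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd~ed. Cambridge University Press, 2009.
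\bibitem{fr} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\end{thebibliography}

\end{document}
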